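# Weak combinatorics does not determine freeness: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchesi and Vallès proved that two line arrangements can have the same number of points of each multiplicity while only one of them is free. We give a one-page proof that uses only divisibility of polynomials and evaluation at one point. We also give a short proof of their theorem that every triangular arrangement has the combinatorics of one defined by roots of unity. Finally, we check by hand a pair of real arrangements of 13 lines with the same weak combinatorics, only one of which is free.

## 1. Introduction

Let $\mathcal A$ be an arrangement of lines in $\mathbb P^2_{\mathbb C}$, with reduced equation $Q\in S=\mathbb C[x,y,z]$. Its *weak combinatorics* is the list of numbers $t_i$, $i\ge2$, of points lying on exactly $i$ lines. It is *triangular* if each line passes through one of three fixed non-collinear points, the *vertices*. The lines joining two vertices are the *sides*.

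Let $D$ be the module of derivations $\theta$ of $S$ such that $\alpha$ divides $\theta(\alpha)$ for every linear factor $\alpha$ of $Q$. It is graded by the degree of the coefficients, and it contains $\theta_E=x\partial_x+y\partial_y+z\partial_z$. The arrangement is *free with exponents $(d_1,d_2)$* if $D/S\theta_E$ has a basis of two homogeneous elements, of degrees $d_1$ and $d_2$.

This agrees with the definition in [MV]. Indeed, Euler's formula gives $D=S\theta_E\oplus\{\theta:\theta(Q)=0\}$, and the second summand is the graded module of sections of their bundle $\mathcal T_{\mathcal A}$.

We prove the main theorem of Marchesi and Vallès [MV, Theorem 6.2] in the following explicit form.

**Theorem 1.** *The two triangular arrangements of 15 lines*

$$\mathcal A_0:\quad xyz\,(z^2-y^2)(z^2-4y^2)\,(z^2-x^2)(z^2-4x^2)\,(y^2-x^2)(y^2-4x^2)=0,$$

$$\mathcal A_1:\quad xyz\cdot\frac{y^5-z^5}{y-z}\cdot\frac{z^5-x^5}{z-x}\cdot\frac{x^5-y^5}{x-y}=0$$

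*both have $t_2=24$, $t_3=12$, $t_6=3$, and all other $t_i=0$. The arrangement $\mathcal A_0$ is free with exponents $(7,7)$, and $\mathcal A_1$ is not free.*

### Previous work

Marchesi and Vallès use $\mathcal A_1$ and a different free arrangement with the same numbers $t_i$. Their proof rests on an exact sequence of sheaves [MV, Proposition 2.2], obtained from a Fourier–Mukai transform and an induction by addition–deletion. They then decide freeness using diagrams of sheaves, singular loci and $\mathcal Ext$ sheaves.

Kühne, Luber and Pokora [KLP, Theorem 1.5] found pairs with 13 lines and showed that 13 is the minimum. They use computer algebra and a database of matroids.

Anghel, Anghel and Stan [AAS, Lemma 2.2], working on a different problem, gave a short proof of a module version of [MV, Proposition 2.2]. It identifies $D/S\theta_E$ with the syzygies of three binary forms. They compute such syzygies using Bézout's theorem and resolutions of ideals of points.

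### What is new

The new part of the proof of Theorem 1 is the way freeness is decided.

* We choose $\mathcal A_0$ so that its three binary forms span the same space as three products $vw,wu,uv$. Both a basis of the syzygies and the triple points can then be read off.
* We show that $\mathcal A_1$ is not free by evaluating three syzygies at $(1,1,1)$.

The proof uses no sheaves, resolutions, freeness criteria or machine computation, and it quotes no theorem about arrangements.

The arrangement $\mathcal A_1$ and its linear syzygy come from [MV]. Step 2 below is the reduction of [MV] and [AAS], and we prove it in full by the argument of [AAS]. The arrangement $\mathcal A_0$ is a pullback under the squaring map. Such pullbacks are studied in [AAS, §3], but we need no result about them.

Section 2 is the whole proof of Theorem 1. The remaining sections are complements:

* Section 3 proves an infinite family of examples, of the kind sketched in [MV, Remark 6.4].
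* Section 4 gives a short proof of the other principal result of that paper, [MV, Theorem 3.2].
* Section 5 gives a pair of 13 lines in which both arrangements are real.

## 2. Proof of Theorem 1

Both arrangements have a squarefree equation
$$xyz\,F(y,z)\,G(z,x)\,H(x,y)=0,$$
where $F,G,H$ are forms of the same degree $n$. Here $n=4$, but Steps 1 and 2 hold for every $n\ge 2$.

**Step 1. Multiplicities.** Each of the three coordinate vertices lies on $n+2$ lines. Any other point lies on at most one line through each vertex, hence on at most three lines. Since a side contains two vertices, such a point is triple exactly when $F=G=H=0$ there.

So the weak combinatorics depends only on $n$ and the number of common zeros of $F,G,H$, with $t_2$ found by counting pairs of lines. For $n=4$ and twelve common zeros we get $t_6=3$, $t_3=12$ and $t_2=105-3\cdot15-12\cdot3=24$.

**Step 2. Derivations are syzygies.** A derivation satisfies the conditions for the three sides exactly when it has the form $\theta=px\,\partial_x+qy\,\partial_y+rz\,\partial_z$ with $p,q,r\in S$. For a factor $y-\lambda z$ of $F$ we have $\lambda\neq0$ and
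$$\theta(y-\lambda z)=q\,(y-\lambda z)+\lambda z\,(q-r).$$
The same computation applies to $G$ and $H$. Hence $\theta\in D$ if and only if
$$q-r=aF,\qquad r-p=bG,\qquad p-q=cH$$
for some $a,b,c\in S$. The map $\theta\mapsto(a,b,c)$ has kernel $S\theta_E$. Three polynomials can be written as $q-r,\ r-p,\ p-q$ exactly when their sum is zero. Therefore
$$D/S\theta_E\ \cong\ \operatorname{Syz}(F,G,H):=\{(a,b,c)\in S^3: aF+bG+cH=0\},$$
and this isomorphism lowers degrees by $n+1$.

**Step 3. The arrangement $\mathcal A_0$.** Put $u=y^2-x^2$, $v=z^2-y^2$ and $w=z^2-4x^2$. Then
$$F=v(w-4u),\qquad G=w(u+v),\qquad H=u(w-v).$$
Since $G-F-H=5uv$, the triples $(F,G,H)$ and $(vw,wu,uv)$ differ by an invertible constant matrix. So they have the same common zeros and isomorphic graded modules of syzygies.

The common zeros are the points where two of $u,v,w$ vanish. These are the twelve points
$$(1:\pm1:\pm1),\qquad(1:\pm1:\pm2),\qquad(1:\pm2:\pm2).$$

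The forms $u,v,w$ are pairwise coprime. Thus $a\,vw+b\,wu+c\,uv=0$ holds exactly when $(a,b,c)=(a'u,b'v,c'w)$ with $a',b',c'\in S$ and $a'+b'+c'=0$. These syzygies have the basis $(u,-v,0)$, $(0,v,-w)$, in degree 2. By Step 2, $\mathcal A_0$ is free with exponents $(7,7)$.

**Step 4. The arrangement $\mathcal A_1$.** Now $F=y^4+y^3z+y^2z^2+yz^3+z^4$, and $G,H$ are its cyclic permutations. The common zeros are the points $(1:\eta:\eta')$ where $1,\eta,\eta'$ are distinct fifth roots of unity. There are $4\cdot3=12$ of them.

Each of $F,G,H$ contains a monomial absent from the other two, so there is no nonzero syzygy of degree 0. There is one of degree 1, namely
$$s=(y-z,\ z-x,\ x-y).$$

Suppose that $s_1,s_2$ is a homogeneous basis of $\operatorname{Syz}(F,G,H)$. Since $s$ has the least possible degree, it is a combination of $s_1,s_2$ with constant coefficients, not both zero. But $s$ vanishes at $P=(1,1,1)$, so $s_1(P)$ and $s_2(P)$ are linearly dependent. Hence the values at $P$ of all syzygies span a space of dimension at most one.

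However, the syzygies $(G,-F,0)$ and $(H,0,-F)$ take the independent values $(5,-5,0)$ and $(5,0,-5)$ at $P$. This contradiction shows that $\mathcal A_1$ is not free. ∎

## 3. Infinitely many pairs

**Proposition 2.** *For every $k\ge2$ there are two triangular arrangements of $6k+3$ lines with the same weak combinatorics, one free with exponents $(3k+1,3k+1)$ and the other not free.*

*Proof.* Take $n=2k$. For the free arrangement, replace $x^2,y^2,z^2$ by $x^k,y^k,z^k$ in Step 3. This gives $3k^2$ common zeros and a basis of syzygies in degree $k$.

For the other arrangement, let $N=3k-1$, let $\zeta$ be a primitive $N$-th root of unity, and let $I=\{0,\dots,k-2\}$. Put
$$f=\prod_{i\in I}(y-\zeta^iz),\qquad F=\frac{y^N-z^N}{f},$$
and define $g,G$ and $h,H$ by cyclic permutation of the variables.

The common zeros of $F,G,H$ correspond to the triples in $(\mathbb Z/N)^3$ with sum zero and no entry in $I$. Since $3(k-2)<N$, the only triple in $I^3$ with sum zero is $(0,0,0)$. By inclusion–exclusion the number of common zeros is
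$$N^2-3N(k-1)+3(k-1)^2-1=3k^2.$$
By Step 1, the two arrangements have the same weak combinatorics.

The syzygy $s=(f,g,h)$ has degree $k-1$ and vanishes at $P$, while $F(P)=G(P)=H(P)\ne0$. So the argument of Step 4 applies once we show that $s$ has the least possible degree.

Let $s'$ be a homogeneous syzygy of smaller degree. The cross product $s\times s'$ is proportional to $(F,G,H)$. It is a polynomial multiple because $\gcd(F,G,H)=1$, and it has degree less than $2k$, so it is zero. Then $s'$ is a polynomial multiple of $s$, because $\gcd(f,g,h)=1$. Comparing degrees gives $s'=0$. ∎

## 4. Realization by roots of unity

In suitable coordinates, a triangular arrangement consists of some of the sides $x=0$, $y=0$, $z=0$, together with lines
$$x=\alpha y\ \ (\alpha\in U),\qquad y=\beta z\ \ (\beta\in V),\qquad z=\gamma x\ \ (\gamma\in W),$$
where $U,V,W\subset\mathbb C^*$ are finite.

**Theorem 3** ([MV, Theorem 3.2]). *Every triangular arrangement has the same intersection lattice as one with the same sides whose coefficients $\alpha,\beta,\gamma$ are all powers of a single root of unity.*

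The proof in [MV] solves the incidence equations modulo infinitely many primes and then treats the non-incidences separately. We use instead the classical argument that a finitely generated abelian group is residually finite, which handles both at once.

*Proof.* The lattice is determined by which triples of lines are concurrent. As in Step 1, three lines are concurrent exactly when they share a vertex, or they come one from each of the three families and $\alpha\beta\gamma=1$.

Let $E$ be the finite set consisting of $1$, all the coefficients, and all the products $\alpha\beta\gamma$. Let $\Gamma\subset\mathbb C^*$ be the group generated by $E$. It suffices to find a homomorphism $\chi\colon\Gamma\to\mathbb C^*$ with finite image that is injective on $E$. Indeed, applying $\chi$ to the coefficients keeps the lines distinct, and $\chi(\alpha)\chi(\beta)\chi(\gamma)=1$ holds if and only if $\alpha\beta\gamma=1$.

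Write $\Gamma=T\times\langle g_1\rangle\times\dots\times\langle g_r\rangle$, with $T$ finite and each $g_j$ of infinite order. Choose $M$ so that every element $\tau g_1^{e_1}\cdots g_r^{e_r}$ of $E$, with $\tau\in T$, has all $|e_j|\le M$. Choose distinct primes $p_1,\dots,p_r>\max(|T|,2M)$.

Let $\chi$ be the identity on $T$ and send $g_j$ to a primitive $p_j$-th root of unity. Its image is finite. The orders $|T|,p_1,\dots,p_r$ are pairwise coprime, so $\chi(\tau g_1^{e_1}\cdots g_r^{e_r})$ determines $\tau$ and each $e_j$ modulo $p_j$. Hence $\chi$ is injective on $E$. ∎

## 5. A real pair with 13 lines

Pokora [P, §4] asks whether weak combinatorics can fail to determine freeness over $\mathbb R$. The next proposition shows that it can, already for line arrangements.

**Proposition 4.** *There are two real arrangements of 13 lines with $(t_2,t_3,t_4,t_5)=(16,6,4,2)$ and all other $t_i=0$, one free and the other not.*

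This weak combinatorics, and a real non-free arrangement having it, were found by computer in [KLP, §3]. The free partner displayed there is defined over $\mathbb Q(i)$, and eleven further lattices of free partners over $\mathbb C$ are counted there. Our contribution is an explicit free partner over $\mathbb Q$ and a proof by hand.

This section, unlike the previous ones, quotes standard results. Let $\mathcal B=\mathcal B'\cup\{L\}$, where the line $L\notin\mathcal B'$ meets the lines of $\mathcal B'$ in $m$ points. Exponents are taken as unordered pairs. Terao's addition–deletion theorems [OT, Theorems 4.46 and 4.51] say:

* **(a)** $\mathcal B'$ is free with exponents $(m-1,e)$ if and only if $\mathcal B$ is free with exponents $(m-1,e+1)$.
* **(b)** If $\mathcal B$ and $\mathcal B'$ are both free, then $m-1$ is an exponent of both.

We also use that the arrangement of the 15 mirrors of the icosahedron is free with exponents $(5,9)$. This is the case $H_3$ of the freeness of reflection arrangements [OT, Theorem 6.60].

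*Proof.* **The non-free arrangement.** The intersection points of the icosahedral arrangement are the rotation axes, so it has $(t_2,t_3,t_5)=(15,10,6)$. By symmetry, each line contains two points of each kind.

Delete two lines $L,L'$ that meet at a double point. Four quintuple points become quadruple, four triple points become double, and three double points disappear. This gives $(t_2,t_3,t_4,t_5)=(16,6,4,2)$.

The line $L$ has $m=6$, so by (a) its deletion leaves a free arrangement with exponents $(5,8)$. In that arrangement $L'$ has $m=5$. Since $4\notin\{5,8\}$, (b) shows that deleting $L'$ leaves a non-free arrangement.

**The free arrangement.** Work in the chart $z=1$. Start with the line at infinity and the six lines $x=0,\pm1$ and $y=0,\pm1$. Modulo $\theta_E$, each element of $D$ has a unique representative with $\theta(z)=0$. So $x(x^2-z^2)\partial_x$ and $y(y^2-z^2)\partial_y$ form a basis, and the exponents are $(3,3)$.

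Mark twelve points: the nine points of $\{-1,0,1\}^2$, and the points at infinity of $x=0$, $y=0$ and $y=x$. Add the following six lines in order, applying (a) each time. In the table, $\infty$ denotes the point at infinity of the added line.

| Line | Marked points on it | Other intersections with earlier lines | $m$ | New exponents |
|---|---|---|---|---|
| $y=x$ | 4 | none | 4 | $(3,4)$ |
| $y=-x$ | 3 | $\infty$ | 4 | $(3,5)$ |
| $y=x+1$ | 3 | $(-2,-1),\ (-\frac12,\frac12),\ (1,2)$ | 6 | $(4,5)$ |
| $y=x-1$ | 3 | $(-1,-2),\ (\frac12,-\frac12),\ (2,1)$ | 6 | $(5,5)$ |
| $y=x+2$ | 2 | $(-3,-1),\ (-2,0),\ (0,2),\ (1,3)$ | 6 | $(5,6)$ |
| $x+2y=1$ | 2 | $(-\frac13,\frac23),\ (0,\frac12),\ (\frac13,\frac13),\ (3,-1),\ \infty$ | 7 | $(6,6)$ |

The resulting arrangement of 13 lines is free. The marked points at infinity have multiplicities $4,4,5$. The point $(-1,1)$ is quintuple, the points $(0,0)$ and $(1,0)$ are quadruple, and the other six grid points are triple.

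The marked points account for 62 of the 78 pairs of lines. The table lists 16 further points, so these are all double and there are no others. Hence again $(t_2,t_3,t_4,t_5)=(16,6,4,2)$. ∎

## References

[AAS] C. Anghel, C. Anghel and R. Stan, *Counterexamples to the generalized Terao conjecture for 21 lines*, arXiv:2612.11666.

[KLP] L. Kühne, D. Luber and P. Pokora, *On the Numerical Terao's Conjecture and Ziegler pairs for line arrangements*, arXiv:2407.07070.

[MV] S. Marchesi and J. Vallès, *Triangular arrangements on the projective plane*, Épijournal de Géométrie Algébrique **7** (2023), Article 14; arXiv:1903.08885.

[OT] P. Orlik and H. Terao, *Arrangements of Hyperplanes*, Grundlehren der mathematischen Wissenschaften 300, Springer, 1992.

[P] P. Pokora, *On the Numerical Terao Conjecture*, arXiv:2608.05662.
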